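\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\newtheorem{prob}{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{Asymptotic Tur\'an Numbers for Expansions of Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_{s,t}^{(r)}$ be the $r$-uniform expansion of $K_{s,t}$. We prove that $\ex(n,K_{3,3}^{(3)})=(1+o(1))n^2$, answering a question of Kostochka, Mubayi and Verstra\"ete. The same value holds for $K_{3,t}^{(3)}$ whenever $3\le t\le 7$, and for larger $t$ we give an asymptotic formula in terms of the maximum number of triangles in a $K_{3,t}$-free graph. We obtain analogous results in every uniformity, and we show that the number of $K_{s,t}^{(r)}$-free $r$-graphs on $n$ vertices is $2^{(1+o(1))\ex(n,K_{s,t}^{(r)})}$ whenever $r\ge 3$ and either $s\le\binom r2$ or $t>(s-1)!$.
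\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is an $r$-uniform hypergraph, which we identify with its set of edges. The \textit{Tur\'an number} $\ex(n,F)$ of an $r$-graph $F$ is the largest size of an $F$-free $r$-graph on $n$ vertices. For a graph $G$, we write $\ex(n,K_r,G)$ for the largest number of $r$-cliques in a $G$-free graph on $n$ vertices.

When $F$ is $r$-partite, even the order of magnitude of $\ex(n,F)$ is usually unknown, and asymptotic formulas are rare. Many of the known ones concern the following hypergraphs, which are surveyed in \cite{MV}.

\begin{defn}
The \emph{expansion} $G^{(r)}$ of a graph $G$ is the $r$-graph formed by adding $r-2$ new vertices to every edge of $G$, with no new vertex used twice.
\end{defn}

This paper is about $K_{s,t}^{(r)}$ with $r\ge3$ and $t\ge s\ge 2$, for which there are two standard constructions. The first consists of all $r$-sets that meet a fixed set of $s-1$ vertices. It is $K_{s,t}^{(r)}$-free because $K_{s,t}^{(r)}$ has $s$ pairwise disjoint edges. The second consists of the $r$-cliques of a $K_{s,t}$-free graph. Together they give
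\begin{equation}\label{eq:trivial}
\ex(n,K_{s,t}^{(r)})\ge \max\left\{(s-1-o(1))\binom{n}{r-1},\ \ex(n,K_r,K_{s,t})\right\}.
\end{equation}
The first term is known as the \textit{crosscut bound}. It is asymptotically tight for $K_{2,t}^{(3)}$ by work of Kostochka, Mubayi and Verstra\"ete~\cite{KMV2}, and F\"uredi and Jiang~\cite{FJ} proved that crosscut bounds are tight for a large class of subgraphs of hypergraph trees. However, $K_{s,t}^{(r)}$ can lie in an $r$-uniform tree only if $r\ge s+1$. The first case outside of this range is $r=s=3$, where the following is known.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{KMV3}}]\label{thm:KMV}
For all $t\ge 3$ we have $\ex(n,K_{3,t}^{(3)})=\Theta(n^2)$. If $t=2k^2+1$ for an integer $k\ge 1$, then $\ex(n,K_{3,t}^{(3)})\ge (1-o(1))\frac{t-1}{12}n^2$.
\end{thm}

In this case both terms of \eqref{eq:trivial} are quadratic, and for $t\ge 19$ the crosscut bound $(1-o(1))n^2$ is not tight. The authors of \cite{KMV3} raised the following in their introduction and concluding remarks.

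\begin{quest}[\cite{KMV3}]\label{quest}
For which constant $c$, if any, is $\ex(n,K_{3,3}^{(3)})\sim cn^2$? More generally, what is the asymptotic behavior of $\ex(n,K_{3,t}^{(3)})$ for $t\ge 3$?
\end{quest}

Our main result shows that $c=1$, and gives a formula for every $t$.

\begin{thm}\label{thm:K3t}
For all $t\ge 3$,
\[\ex(n,K_{3,t}^{(3)})=\max_{0\le m\le n}\big\{mn+\ex(n-m,K_3,K_{3,t})\big\}+o(n^2).\]
In particular, $\ex(n,K_{3,t}^{(3)})=(1+o(1))n^2$ for $3\le t\le 7$.
\end{thm}

For $t\ge 8$ this reduces Question~\ref{quest} to a problem about graphs. We do not solve that graph problem, and so we do not obtain an explicit constant in this range. The term $mn$ does not come from combining the two constructions above, but from a third one described in Lemma~\ref{lem:construction}.

The corresponding result in general uniformity depends on how $s$ compares to $\binom r2$.

\begin{thm}\label{thm:Kst}
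Let $r\ge 3$ and $t\ge s\ge 2$.
\begin{itemize}
\item[(a)] If $s<\binom r2$, or if $s=\binom r2$ and $t\le r(s-1)+1$, then $\ex(n,K_{s,t}^{(r)})=(s-1+o(1))\binom n{r-1}$.
\item[(b)] If $s=\binom r2$ and $r\ge 4$, then
\[\ex(n,K_{s,t}^{(r)})=\max_{0\le m\le n}\left\{(s-1)\binom m{r-1}+\ex(n-m,K_r,K_{s,t})\right\}+o(n^{r-1}).\]
\item[(c)] If $s>\binom r2$, then $\ex(n,K_{s,t}^{(r)})=\ex(n,K_r,K_{s,t})+O(n^{r-1})$.
\end{itemize}
\end{thm}

Part (c) is a routine consequence of the methods of \cite{KMV3} and is included for completeness, and part (a) overlaps with \cite{FJ,KMV2} when $r\ge s+1$.

Our proof shows that every $K_{s,t}^{(r)}$-free $r$-graph is almost contained in one of a small number of explicit $r$-graphs, which lets us count them. Let $\forb(n,F)$ be the number of $F$-free $r$-graphs on $[n]$, so that $\forb(n,F)\ge 2^{\ex(n,F)}$. For $r$-partite $F$ this inequality is known to be asymptotically tight in the exponent only in special cases, such as the hypergraph trees treated by Jiang and Longbrake~\cite{JL}; see also \cite{BGM} for linear cycles and \cite{FMS} for bounds of the form $2^{O(\ex(n,F))}$. Below, $\ex(G_{n,p}^r,F)$ is the largest size of an $F$-free subgraph of the binomial random $r$-graph.

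\begin{thm}\label{thm:count}
Let $r\ge 3$ and $t\ge s\ge 2$ satisfy $s\le \binom r2$ or $t>(s-1)!$, and let $F=K_{s,t}^{(r)}$. Then
\[\forb(n,F)=2^{(1+o(1))\ex(n,F)}.\]
Moreover, if $p\ge n^{-1/(20s^2t)}$, then $\ex(G_{n,p}^r,F)=(1+o(1))p\cdot\ex(n,F)$ with probability tending to $1$.
\end{thm}

For example, there are $2^{(1+o(1))n^2}$ triple systems on $[n]$ with no copy of $K_{3,3}^{(3)}$.

\subsection{Proof Outline}

We follow the plan that Nie and Spiro~\cite{NS} used to estimate the random Tur\'an number of $K_{s,t}^{(r)}$ for $r\le s$. They look for $K_{s,t}$ among the pairs covered by the host $r$-graph, and then extend it to an expansion. If these pairs are numerous, then copies of $K_{s,t}$ are plentiful. If they are few, then they span many triangles, and one can insist that some vertex on the side of size $s$ is adjacent to all the other vertices. This moves the search into a neighborhood, where only $K_{s-1,t}$ is needed. The last step also appears in the extremal arguments of \cite{AS,KMV3}.

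In \cite{NS} the two cases are separated by regularizing the whole host, at the cost of logarithmic factors. We cannot afford to lose even a constant, so we sort the edges of the host $H$ one at a time and bound both kinds simultaneously.

\textbf{The Sparse Part}. Call a pair \textit{heavy} if it can be extended to an edge of $H$ avoiding any small set of vertices. The heavy pairs form a $K_{s,t}$-free graph $\Gamma$, and edges all of whose pairs are heavy are cliques of $\Gamma$. We count these inside neighborhoods.

\textbf{The Dense Part}. If many edges contain a pair that is not heavy, then such pairs form a dense graph with many copies of $K_{s,t}$. These copies must all fail to extend, and we show that this can happen for only two reasons. Either the edges pass through a few \textit{hubs} of large degree in $\Gamma$, or $r=3$ and they pass through pairs of very large codegree. Almost every vertex is attached to at most $s-1$ hubs and such pairs in total.

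\textbf{Combining the Parts}. An attachment of either kind can supply one vertex of the small side of a $K_{s,t}$. As a result, the vertices used by the dense part behave in $\Gamma$ as if $K_{s-1,t}$ were forbidden, and so they lie in few cliques. The two parts must therefore divide the vertex set between them, which explains the maximum over $m$.

\section{Preliminaries}

\subsection{Definitions and Conventions}

We fix $r\ge 3$ and $t\ge s\ge 2$. Implicit constants depend only on these three numbers, and $n$ is always sufficiently large. We set
\[w=s+t+(r-2)st,\qquad \ep=n^{-1/(10s)},\qquad f(n)=\ex(n,K_r,K_{s,t}),\]
noting that $w$ is the number of vertices of $K_{s,t}^{(r)}$. For $0\le m\le n$ we define
\[g(m)=\begin{cases}(s-1)mn/2&\text{if } r=3,\\[2pt] (s-1)\binom m{r-1}&\text{if } r\ge 4.\end{cases}\]
The \textit{codegree} of a pair is the number of edges containing it. The next definition is a version of the kernels and full subgraphs used in \cite{FF,KMV2,KMV3}.

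\begin{defn}
Let $H$ be an $r$-graph on $V$. A pair $xy$ is \emph{light} if there is a set $Z(x,y)\sub V\sm\{x,y\}$ of size at most $w$ which meets every edge containing $xy$. Otherwise $xy$ is \emph{heavy}. The graph of heavy pairs is denoted by $\Gamma$.
\end{defn}

We fix one set $Z(x,y)$ for every light pair. When $r=3$, a pair is light exactly when its codegree is at most $w$, and we take $Z(x,y)=\{z:xyz\in H\}$.

\subsection{Translating from Graphs to Hypergraphs}

\begin{lem}\label{lem:translate}
Let $H$ be an $r$-graph on $V$, let $K$ be a copy of $K_{s,t}$ in the complete graph on $V$, and let $E$ be a set of edges of $K$ that includes all of the light ones. Suppose each $e\in E$ lies in an edge $h_e\in H$ such that the sets $h_e\sm e$ are disjoint from each other and from $V(K)$. Then $H$ contains $K_{s,t}^{(r)}$. In particular, if $H$ is $K_{s,t}^{(r)}$-free, then $\Gamma$ is $K_{s,t}$-free.
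\end{lem}

\begin{proof}
Extend the remaining edges $e$ of $K$ in any order. Fewer than $w$ vertices outside of $e$ are in use when we reach $e$. As $e$ is heavy, some edge of $H$ contains $e$ and avoids all of them.
\end{proof}

\subsection{Cliques in Sparse Graphs}

The following bound is due to Alon and Shikhelman~\cite{AS}, and the case $j=2$ is the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}. We give the proof because we need the leading constant, and because the next lemma reuses it.

\begin{lem}[\cite{AS}]\label{lem:cliques}
For $1\le a\le t$ and $1\le j\le a+1$,
\[j!\cdot \ex(n,K_j,K_{a,t})\le \left((t-1)^{\binom j2/a}+o(1)\right)n^{j-\binom j2/a}.\]
\end{lem}

\begin{proof}
We use induction on $j$. The cases $j=1$ and $a=1$ are immediate, so let $a,j\ge 2$ and let $G$ be an $n$-vertex $K_{a,t}$-free graph. Every neighborhood in $G$ is $K_{a-1,t}$-free. Hence for each $\eta>0$, the number of ordered $j$-cliques starting at a vertex $v$ is at most
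\[\left((t-1)^{\binom{j-1}2/(a-1)}+\eta\right)d(v)^{\beta}+O_\eta(1),\qquad\text{where } \beta=j-1-\frac{\binom{j-1}{2}}{a-1}\in(0,a].\]
Counting stars gives $\sum_v\binom{d(v)}a\le (t-1)\binom na$, and so $\sum_v d(v)^a\le (t-1+o(1))n^a$. By H\"older's inequality,
\[\sum_v d(v)^\beta\le (t-1+o(1))^{\beta/a}\,n^{1+\beta-\beta/a}.\]
The result follows from the identities $1+\beta-\beta/a=j-\binom j2/a>1$ and $\binom{j-1}2/(a-1)+\beta/a=\binom j2/a$.
\end{proof}

\begin{cor}\label{cor:f}
If $s<\binom r2$, then $f(n)=o(n^{r-1})$. If $s=\binom r2$, then $f(n)\le\left(\frac{t-1}{r!}+o(1)\right)n^{r-1}$.
\end{cor}

\begin{proof}
For $r\le s+1$, which includes the case $s=\binom r2$, this is Lemma~\ref{lem:cliques} with $j=r$ and $a=s$. If $r\ge s+2$, then each $s$-clique lies in $O(1)$ cliques of size $r$. The lemma with $j=a=s$ then gives $f(n)=O(n^{(s+1)/2})=o(n^{r-1})$.
\end{proof}

\begin{lem}\label{lem:thin}
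Let $s=\binom r2$, let $G$ be a $K_{s,t}$-free graph on at most $n$ vertices, and let $A\sub V(G)$. If every set of $s-1$ vertices has $O(1/\ep)$ common neighbors in $A$, then only $o(n^{r-1})$ of the $r$-cliques of $G$ meet $A$.
\end{lem}

\begin{proof}
Let $\beta=r-1-\binom{r-1}2/(s-1)$. Then $0<\beta\le r-1\le s-1$ and $1+\beta-\beta/s=r-1$. As in the previous lemma, a vertex $v$ lies in $O(d(v)^\beta)$ cliques of size $r$. The hypothesis gives $\sum_{v\in A}\binom{d(v)}{s-1}=O(n^{s-1}/\ep)$, and hence $\sum_{v\in A}d(v)^{s-1}=O(n^{s-1}/\ep)$. By H\"older's inequality,
\[\sum_{v\in A}d(v)^\beta=O\left(\ep^{-\beta/(s-1)}n^{1+\beta-\beta/(s-1)}\right)=O\left(n^{r-1}\big(\ep n^{1/s}\big)^{-\beta/(s-1)}\right)=o(n^{r-1}).\qedhere\]
\end{proof}

\subsection{Auxiliary Lemmas}

\begin{lem}\label{lem:hubs}
An $n$-vertex $K_{s,t}$-free graph has at most $s/\ep$ vertices of degree at least $\ep n$.
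\end{lem}

\begin{proof}
Suppose $Y$ is a set of $k=\lceil s/\ep\rceil$ such vertices. At most $(t-1)k^s$ vertices have $s$ or more neighbors in $Y$, so
\[sn\le \ep nk\le \sum_v|N(v)\cap Y|\le (s-1)n+(t-1)k^{s+1}.\]
This is impossible since $k^{s+1}=o(n)$.
\end{proof}

\begin{lem}\label{lem:supersat}
Let $|V|=n$ and let $P\sub V\times V$ have size $\delta n^2$. Then at least $\delta^{st}n^{s+t}$ tuples $(y_1,\ldots,y_s,z_1,\ldots,z_t)$ satisfy $(y_i,z_j)\in P$ for all $i,j$.
\end{lem}

\begin{proof}
By convexity, a uniformly random $\mathbf y\in V^s$ has on average at least $\delta^sn$ vertices $z$ with $(y_i,z)\in P$ for all $i$. By convexity again, the $t$-th power of this number has average at least $\delta^{st}n^t$.
\end{proof}

We also use the following construction of Alon and Shikhelman, which is based on projective norm graphs.

\begin{lem}[{\cite[Theorem 1.2]{AS}}]\label{lem:norm}
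If $s\ge 2r-2$ and $t>(s-1)!$, then $f(n)=\Theta(n^{r-\binom r2/s})$.
\end{lem}

\section{Proof of the Main Results}

We first state our structural result, whose proof is given in Section~\ref{sec:structure}. We then give the new construction and deduce the three theorems.

\subsection{Main Structural Result}

\begin{defn}
Let $H$ be a $K_{s,t}^{(r)}$-free $r$-graph on a set $V$ of $n$ vertices, and let $X$ be the set of vertices of degree at least $\ep n$ in $\Gamma$. If $r=3$, let $\Lambda$ be the graph of pairs in $V\sm X$ with codegree at least $4\ep n$. If $r\ge 4$, let $\Lambda$ be empty. The \emph{template} of $H$ is $T(H)=T_0\cup T_1\cup T_2$, where
\begin{itemize}
\item $T_0$ consists of the $r$-cliques of $\Gamma-X$,
\item $T_1$ consists of the $r$-sets $\{x\}\cup S$ with $x\in X$ and $S\sub N_\Gamma(x)$, and
\item $T_2$ consists of the $r$-sets that contain an edge of $\Lambda$.
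\end{itemize}
\end{defn}

Observe that $\Lambda\sub\Gamma$ and that every $r$-clique of $\Gamma$ lies in $T_0\cup T_1$. By Lemmas~\ref{lem:translate}, \ref{lem:cliques} and \ref{lem:hubs},
\begin{equation}\label{eq:basic}
|\Gamma|=O(n^{2-1/s})\qquad\text{and}\qquad |X|\le s/\ep.
\end{equation}

\begin{prop}\label{prop:structure}
Let $H$ be an $n$-vertex $K_{s,t}^{(r)}$-free $r$-graph, and let $c=1/(10s^2t)$.
\begin{itemize}
\item[(a)] We have $|H\sm T(H)|=O(n^{r-1-c})$.
\item[(b)] There is a set $A\sub V\sm X$ such that $|T_1\cup T_2|\le g(|A|)+O(n^{r-3/2})$, and such that every set of $s-1$ vertices of $V\sm X$ has $O(1/\ep)$ common $\Gamma$-neighbors in $A$.
\end{itemize}
\end{prop}

To record the resulting bound on templates, define
\[B(n)=\max_{0\le m\le n}\{g(m)+f(n-m)\}.\]

\begin{cor}\label{cor:size}
Every template on $n$ vertices has at most $f(n)+O(n^{r-1})$ edges. If $s\le\binom r2$, then it has at most $B(n)+o(n^{r-1})$ edges.
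\end{cor}

\begin{proof}
We always have $|T(H)|\le f(n)+g(n)+O(n^{r-3/2})$, which gives the first statement. It also gives the second when $s<\binom r2$, since then $f(n)=o(n^{r-1})$ and $g(n)\le B(n)$.

Let $s=\binom r2$. By Lemma~\ref{lem:thin} applied to $\Gamma-X$, only $o(n^{r-1})$ members of $T_0$ meet $A$. The others are cliques in a $K_{s,t}$-free graph on at most $n-|A|$ vertices. Thus $|T(H)|\le g(|A|)+f(n-|A|)+o(n^{r-1})$.
\end{proof}

\subsection{The Construction}

\textbf{Intuition}. Take a cycle and all triples that contain one of its edges. Triple systems of this kind are the usual examples without large sunflowers~\cite{CF}. Each vertex of the cycle can contribute only two edges to a copy of $K_{3,t}$, which is not enough once $t\ge 7$. This remains true even if the vertices off the cycle carry the triangles of a $K_{3,t}$-free graph.

\textbf{Formal Details}.

\begin{lem}\label{lem:construction}
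If $t\ge 7$ and $4\le m\le n$, then $\ex(n,K_{3,t}^{(3)})\ge m(n-3)+\ex(n-m,K_3,K_{3,t})$.
\end{lem}

\begin{proof}
Let $C$ be a cycle on an $m$-set $A\sub[n]$, and let $G$ be a $K_{3,t}$-free graph on $[n]\sm A$ with as many triangles as possible. Let $H$ consist of the triangles of $G$ and the $m(n-3)$ triples that contain an edge of $C$.

Suppose $H$ contains an expansion of a copy $K$ of $K_{3,t}$. Say that $A$ contains $a$ vertices from the side of size $3$ and $b$ vertices from the side of size $t$, so that exactly $at+3b-ab$ edges of $K$ meet $A$. The triple extending such an edge contains an edge of $C$. This edge of $C$ has an endpoint in $V(K)\cap A$, because the triple has only one vertex outside of $V(K)$. Two triples of an expansion share at most one vertex, so these edges of $C$ are distinct. Therefore $at+3b-ab\le 2(a+b)$, that is,
\[a(t-2)\le b(a-1).\]
If $a\ge 1$, then $b\le t$ gives $t\le 2a\le 6$, a contradiction. So $a=0$, and hence $b=0$. Every triple of $H$ with two vertices outside of $A$ is a triangle of $G$, so $K\sub G$, which is again a contradiction.
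\end{proof}

\subsection{Finishing the Proofs}

\begin{proof}[Proof of Theorems~\ref{thm:K3t} and \ref{thm:Kst}]
Theorem~\ref{thm:Kst}(c) follows from \eqref{eq:trivial}, Proposition~\ref{prop:structure}(a) and Corollary~\ref{cor:size}. From now on let $s\le \binom r2$, where the last two of these give $\ex(n,K_{s,t}^{(r)})\le B(n)+o(n^{r-1})$. We show that in fact
\begin{equation}\label{eq:B}
\ex(n,K_{s,t}^{(r)})=B(n)+o(n^{r-1}).
\end{equation}

First assume the hypothesis of Theorem~\ref{thm:Kst}(a). By Corollary~\ref{cor:f}, uniformly in $m$ we have
\[f(n-m)\le \frac{s-1}{(r-1)!}(n-m)^{r-1}+o(n^{r-1}).\]
Since $mn+(n-m)^2\le n^2$ and $m^{r-1}+(n-m)^{r-1}\le n^{r-1}$, it follows that $B(n)\le (s-1+o(1))\binom n{r-1}$. This matches \eqref{eq:trivial}, proving \eqref{eq:B} and Theorem~\ref{thm:Kst}(a). It includes the case $r=s=3$ with $t\le 7$.

Next let $s=\binom r2$ and $r\ge 4$. Take the disjoint union of the first construction in \eqref{eq:trivial} on $m$ vertices with the second on $n-m$ vertices. This has $g(m)+f(n-m)-O(n^{r-2})$ edges, and it is $K_{s,t}^{(r)}$-free because $K_{s,t}^{(r)}$ is connected. This proves \eqref{eq:B} and Theorem~\ref{thm:Kst}(b).

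The remaining case is $r=s=3$ with $t\ge 8$. Here $g(m)=mn$, and the lower bound in \eqref{eq:B} follows from Lemma~\ref{lem:construction} if the maximum is attained at some $m\ge 4$, and from \eqref{eq:trivial} otherwise. This completes the proof of Theorem~\ref{thm:K3t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $N$ be the largest size of a template on $[n]$. We claim that $N=(1+o(1))\ex(n,F)$. The lower bound on $N$ follows from Proposition~\ref{prop:structure}(a), since $\ex(n,F)=\Omega(n^{r-1})$. If $s\le\binom r2$, then the upper bound follows from Corollary~\ref{cor:size} and \eqref{eq:B}. If $s>\binom r2$, then $s\ge 2r-2$ and $t>(s-1)!$, so $n^{r-1}=o(f(n))$ by Lemma~\ref{lem:norm}. In this case the upper bound follows from Corollary~\ref{cor:size} and \eqref{eq:trivial}.

A template is determined by the graphs $\Lambda\sub\Gamma$, so by \eqref{eq:basic} there are at most $2^{O(n^{2-1/s}\log n)}$ templates on $[n]$. By Proposition~\ref{prop:structure}(a), every $F$-free $r$-graph is the union of a subset of a template with $O(n^{r-1-c})$ further edges. Thus
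\[\log_2\forb(n,F)\le N+O(n^{2-1/s}\log n)+O(n^{r-1-c}\log n)=(1+o(1))\ex(n,F).\]

Now let $p\ge n^{-c/2}$ and fix $0<\eta<1$. By the Chernoff bound, a given template has more than $(1+\eta)pN$ edges in $G_{n,p}^r$ with probability at most $\exp(-\eta^2pN/3)$. As $pN=\Omega(n^{2-c/2})$ and $c<1/s$, with probability tending to $1$ this happens for no template. In that event
\[\ex(G_{n,p}^r,F)\le (1+\eta)pN+O(n^{r-1-c})=(1+\eta+o(1))p\cdot \ex(n,F).\]
The matching lower bound comes from intersecting $G_{n,p}^r$ with a fixed extremal $r$-graph.
\end{proof}

\section{Proof of Proposition~\ref{prop:structure}}\label{sec:structure}

Throughout this section $H$ is an $n$-vertex $K_{s,t}^{(r)}$-free $r$-graph. We write $d_X(y)=|N_\Gamma(y)\cap X|$, and we let $d_\Lambda(y)$ be the degree of $y$ in $\Lambda$. Every edge of $H\sm T(H)$ contains a light pair, since the cliques of $\Gamma$ lie in $T(H)$.

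\subsection{Edges Outside of the Template when $r=3$}

\textbf{Intuition}. Color a light pair by the third vertex of some edge containing it. If no color is used too often at any one vertex, then a typical $K_{s,t}$ in a dense graph of light pairs receives $st$ different colors and so extends to an expansion. Most edges with a light pair must therefore contain another pair of very large codegree.

\textbf{Formal Details}. Let $P$ be the set of ordered light pairs $(y,z)$ for which there is an edge $xyz\in H$ such that both $xy$ and $xz$ have codegree less than $4\ep n$. For each $(y,z)\in P$, fix one such vertex $x=x(y,z)$.

\begin{claim}\label{cl:P}
We have $|P|=O(n^{2-c})$.
\end{claim}

\begin{proof}
Write $|P|=\delta n^2$, and consider the tuples $(y_1,\ldots,y_s,z_1,\ldots,z_t)$ counted by Lemma~\ref{lem:supersat}. Since $H$ is $K_{s,t}^{(3)}$-free, each of them has one of the following defects.
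\begin{itemize}
\item Two entries are equal, or some entry equals some $x(y_i,z_j)$. In both cases one entry is determined by the others, so there are $O(n^{s+t-1})$ such tuples.
\item We have $x(y_i,z_j)=x(y_{i'},z_{j'})$ for some $(i,j)\ne(i',j')$. Suppose $j\ne j'$, and choose all entries other than $z_{j'}$. This determines $x=x(y_i,z_j)$. The pair $xy_{i'}$ must have codegree less than $4\ep n$ and must form an edge with $z_{j'}$, so there are fewer than $4\ep n$ choices for $z_{j'}$. The case $i\ne i'$ is symmetric. Thus there are $O(\ep n^{s+t})$ such tuples.
\end{itemize}
Hence $\delta^{st}=O(\ep)$, which means $\delta=O(n^{-c})$.
\end{proof}

Now let $xyz\in H\sm T(H)$ with $yz$ light. By Claim~\ref{cl:P}, at most $w|P|=O(n^{2-c})$ such edges have $(y,z)\in P$. For any other such edge, we may assume by symmetry that $xy$ has codegree at least $4\ep n$. Since $xyz\notin T_2$, either $x\in X$ or $y\in X$. If $x\in X$, then $xz$ is light, because $xy$ is heavy and $xyz\notin T_1$. So in both cases the edge contains a light pair that meets $X$, and there are at most $w|X|n=O(n/\ep)$ edges with this property. This proves Proposition~\ref{prop:structure}(a) for $r=3$.

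\subsection{Edges Outside of the Template when $r\ge 4$}

Every edge of $H\sm T(H)$ can be ordered as $(y_1,\ldots,y_{r-1},x)$ with $y_1y_2$ light and $x\in Z(y_1,y_2)$. Note that $y_1,y_2$ leave at most $w$ choices for $x$. We bound the number of such tuples according to the first of the following cases that applies.
\begin{enumerate}
\item \textit{Some pair $y_iy_j$ is heavy.} There are $O(|\Gamma|n^{r-3})=O(n^{r-1-1/s})$ such tuples.
\item \textit{We have $x\notin Z(y_i,y_j)$ for some $i\ne j$.} As the edge meets $Z(y_i,y_j)$, this set contains some $y_\ell$ with $\ell\ne i,j$. There are $O(n^{r-2})$ such tuples.
\item \textit{Some pair $xy_i$ is light.} Then $y_\ell\in Z(x,y_i)$ for some $\ell\ne i$. First choose the $r-2\ge 2$ vertices $y_j$ with $j\ne \ell$. Since the previous cases do not apply, any two of them form a light pair whose set $Z$ contains $x$. So there are at most $w$ choices for $x$, and then at most $w$ choices for $y_\ell$. This gives $O(n^{r-2})$ tuples.
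\item \textit{Every pair $xy_i$ is heavy.} Since the edge is not in $T_1$, we have $x\notin X$. After choosing $y_1,y_2,x$, there are fewer than $\ep n$ choices for $y_3\in N_\Gamma(x)$. This gives $O(\ep n^{r-1})$ tuples.
\end{enumerate}
Each of these bounds is $O(n^{r-1-c})$, completing the proof of Proposition~\ref{prop:structure}(a).

\subsection{The Size of the Template}

\textbf{Intuition}. Suppose $xy\in\Lambda$. Then $y$ can be joined to many vertices $z$ by using $x$ as the third vertex, and $x$ serves only a bounded number of other vertices in this way for a typical such $z$. So a $\Lambda$-neighbor of $y$ is as useful for building $K_{s,t}^{(3)}$ as a neighbor shared with the other vertices on its side. The next two claims make this precise.

\textbf{Formal Details}.

\begin{claim}\label{cl:Lambda}
If $xy\in\Lambda$, then there are at least $2\ep n$ vertices $z$ such that $xyz\in H$ and both $xz$ and $yz$ are light. Moreover, $d_\Lambda(y)\le w/\ep$ for all $y$.
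\end{claim}

\begin{proof}
The pair $xy$ has codegree at least $4\ep n$, and each of $x,y$ lies in fewer than $\ep n$ heavy pairs. This gives the first part. It follows that at least $2\ep n\cdot d_\Lambda(y)$ pairs $(x,z)$ have $xyz\in H$ with $yz$ light, and there are at most $wn$ such pairs.
\end{proof}

\begin{claim}\label{cl:key}
Let $0\le a\le s$ and let $U$ be a set of $s-a$ vertices. Then there are $O(\ep^{-a})$ vertices $y$ with $U\sub N_\Gamma(y)$ and $d_\Lambda(y)\ge a$.
\end{claim}

\begin{proof}
Let $Y$ be the set of these vertices. If $a=0$, then $|Y|\le t-1$ because $\Gamma$ is $K_{s,t}$-free. If $a\ge 1$ and $r\ge 4$, then $Y$ is empty. So assume $a\ge 1$ and $r=3$.

For each $y\in Y$, fix distinct $\Lambda$-neighbors $x_1(y),\ldots,x_a(y)$. Say that a tuple $(z_1,\ldots,z_a)$ of distinct vertices outside of $U$ \textit{serves} $y$ if for every $\ell$, the triple $x_\ell(y)yz_\ell$ is in $H$ and the pair $x_\ell(y)z_\ell$ is light. By Claim~\ref{cl:Lambda}, each $y\in Y$ is served by at least $(2\ep n-s)^a\ge (\ep n)^a$ tuples. Hence some tuple $(z_1,\ldots,z_a)$ serves every vertex of a set $Y'\sub Y$ with $|Y'|\ge \ep^a|Y|$.

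Let $S(y)=\{y,x_1(y),\ldots,x_a(y)\}$. If $y\in Y'$ and $x_\ell(y)=u$, then $uz_\ell$ is light and $y\in Z(u,z_\ell)$. So any given vertex lies in $S(y)$ for at most $1+sw$ vertices $y\in Y'$. Suppose that $|Y'|>(1+sw)(s+t(s+1))$. Then we can greedily find $y_1,\ldots,y_t\in Y'$ such that the sets $S(y_i)$ are disjoint from each other and from $U\cup\{z_1,\ldots,z_a\}$.

Consider the copy of $K_{s,t}$ with sides $U\cup\{z_1,\ldots,z_a\}$ and $\{y_1,\ldots,y_t\}$. Its edges that meet $U$ are heavy, and each remaining edge $y_iz_\ell$ is extended by its own new vertex $x_\ell(y_i)$. Lemma~\ref{lem:translate} now gives a copy of $K_{s,t}^{(3)}$ in $H$, a contradiction. Thus $|Y'|=O(1)$ and $|Y|=O(\ep^{-a})$.
\end{proof}

We can now prove Proposition~\ref{prop:structure}(b). Define
\[A=\{y\in V\sm X: d_X(y)+d_\Lambda(y)\ge 1\},\qquad A^*=\{y\in V\sm X: d_X(y)+d_\Lambda(y)\ge s\}.\]
Let $U\sub V\sm X$ have size $s-1$. For each $x\in X$, the set $U\cup \{x\}$ has at most $t-1$ common $\Gamma$-neighbors. By Claim~\ref{cl:key} with $a=1$, only $O(1/\ep)$ common $\Gamma$-neighbors of $U$ have a $\Lambda$-neighbor. So $U$ has at most $(t-1)|X|+O(1/\ep)=O(1/\ep)$ common $\Gamma$-neighbors in $A$, as required.

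It remains to bound $|T_1\cup T_2|$. For each $y\in A^*$ there is some $0\le a\le s$ such that $d_\Lambda(y)\ge a$ and $y$ is $\Gamma$-adjacent to $s-a$ vertices of $X$. By Claim~\ref{cl:key} and \eqref{eq:basic},
\[|A^*|\le \sum_{a=0}^s|X|^{s-a}\cdot O(\ep^{-a})=O(\ep^{-s}).\]

Suppose first that $r\ge 4$, so that $T_2$ is empty. There are $O(\ep^{-s-1}n^{r-2})$ members $\{x\}\cup S$ of $T_1$ for which $S$ meets $X\cup A^*$. For all other members we have $S\sub A\sm A^*$, and each such $S$ lies in $N_\Gamma(x)$ for at most $s-1$ vertices $x\in X$. Hence
\[|T_1\cup T_2|\le (s-1)\binom{|A|}{r-1}+O(\ep^{-s-1}n^{r-2}).\]

Suppose next that $r=3$. At most $|X|^2n$ members of $T_1$ have two or more vertices in $X$. Every other member of $T_1$ has two vertices in $A$, each adjacent to its vertex in $X$, so there are at most $\frac n2\sum_{y\in A}d_X(y)$ of them. We also have $|T_2|\le n|\Lambda|=\frac n2\sum_{y\in A}d_\Lambda(y)$. Finally, $d_X(y)+d_\Lambda(y)$ is at most $s-1$ on $A\sm A^*$, and it is $O(1/\ep)$ on $A^*$ by \eqref{eq:basic} and Claim~\ref{cl:Lambda}. Therefore
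\[|T_1\cup T_2|\le |X|^2n+\frac n2\sum_{y\in A}\big(d_X(y)+d_\Lambda(y)\big)\le \frac{(s-1)|A|n}{2}+O(\ep^{-s-1}n).\]

Since $\ep^{-s-1}\le n^{1/2}$, in both cases $|T_1\cup T_2|\le g(|A|)+O(n^{r-3/2})$. This completes the proof of Proposition~\ref{prop:structure}. \qed

\section{Concluding Remarks}

Let $c_t=\limsup_{n\to\infty}\ex(n,K_3,K_{3,t})/n^2$. The function $mn+c_t(n-m)^2$ is convex in $m$, so Theorem~\ref{thm:K3t} implies
\[\limsup_{n\to\infty}\frac{\ex(n,K_{3,t}^{(3)})}{n^2}=\max\{1,c_t\}.\]
Thus the crosscut bound is asymptotically tight for $K_{3,t}^{(3)}$ if and only if $c_t\le 1$. We have $c_t\le (t-1)/6$ by Corollary~\ref{cor:f}, while Theorem~\ref{thm:KMV} gives $c_t\ge 3/2$ for $t\ge 19$. What is left of Question~\ref{quest} is the asymptotics of $\ex(n,K_3,K_{3,t})$ for $t\ge 8$, and the following is a natural first step.

\begin{prob}
Find the smallest $t$ with $c_t>1$. It lies between $8$ and $19$.
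\end{prob}

We have not determined any of these Tur\'an numbers exactly. One obstacle is that near-extremal triple systems need not resemble each other. For $t=7$, Lemma~\ref{lem:construction} with $m=n$ gives a $K_{3,7}^{(3)}$-free triple system with $(1-o(1))n^2$ edges in which every vertex has degree $O(n)$, whereas the crosscut construction has two vertices that cover all of its edges.

\begin{prob}
Determine $\ex(n,K_{3,3}^{(3)})$ exactly for all large $n$.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and C.~Shikhelman. Many $T$ copies in $H$-free graphs. \textit{J. Combin. Theory Ser. B}, 121:146--172, 2016.

\bibitem{BGM} J.~Balogh, R.~I. Garcia, and A.~Methuku. Counting hypergraphs without linear cycles of fixed length. arXiv:2609.38772, 2026.

\bibitem{CF} F.~R.~K. Chung and P.~Frankl. The maximum number of edges in a 3-graph not containing a given star. \textit{Graphs Combin.}, 3:111--126, 1987.

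\bibitem{FMS} A.~Ferber, G.~McKinley, and W.~Samotij. Supersaturated sparse graphs and hypergraphs. \textit{Int. Math. Res. Not.}, 2020(2):378--402, 2020.

\bibitem{FF} P.~Frankl and Z.~F\"uredi. Exact solution of some Tur\'an-type problems. \textit{J. Combin. Theory Ser. A}, 45:226--262, 1987.

\bibitem{FJ} Z.~F\"uredi and T.~Jiang. Tur\'an numbers of hypergraph trees. arXiv preprint, 2015.

\bibitem{JL} T.~Jiang and S.~Longbrake. On the number of $H$-free hypergraphs. arXiv preprint, 2024.

\bibitem{KMV2} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete. Tur\'an problems and shadows II: trees. \textit{J. Combin. Theory Ser. B}, 122:457--478, 2017.

\bibitem{KMV3} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete. Tur\'an problems and shadows III: expansions of graphs. \textit{SIAM J. Discrete Math.}, 29:868--876, 2015.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \textit{Colloq. Math.}, 3:50--57, 1954.

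\bibitem{MV} D.~Mubayi and J.~Verstra\"ete. A survey of Tur\'an problems for expansions. In \textit{Recent Trends in Combinatorics}, pages 117--143. Springer, 2016.

\bibitem{NS} J.~Nie and S.~Spiro. Random Tur\'an problems for $K_{s,t}$ expansions. arXiv preprint, 2024.

\end{thebibliography}

\end{document}
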